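# Invariant free polynomials on the row ball: a short proof without dilation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cushing, Pascoe and Tully-Doyle proved that the free polynomials invariant under a finite unitary group form a free algebra, by an isomorphism that preserves the supremum norm on the row ball. We give a short, self-contained proof. The main step is an explicit formula that realizes any row contraction as a restriction of the generators evaluated at another row contraction. This formula replaces both the Frazho–Popescu dilation theorem and the separate proof of freeness.

## 1. Introduction

### The theorem

Let $F=\mathbb C\langle x_1,\dots,x_d\rangle$, and let $\pi:G\to\mathcal U_d$ be a unitary representation of a finite group. Put
$$f^g(x)=f(\pi(g)x),\qquad A=\{f\in F: f^g=f\text{ for all }g\in G\}.$$
A *basis* of the unital algebra $A$ means a minimal generating family.

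A family $(U_\lambda)_{\lambda\in\Lambda}$ of operators on a Hilbert space is a *row contraction* if all finite partial sums of $\sum U_\lambda U_\lambda^*$ are at most $I$. Equivalently, the row operator $(h_\lambda)\mapsto\sum U_\lambda h_\lambda$ is a contraction.

Fix a separable infinite-dimensional Hilbert space $\mathcal H$. The *row ball* $\mathcal C^\Lambda$ consists of the families on $\mathcal H$ whose partial sums are all at most $(1-\varepsilon)I$ for some $\varepsilon>0$. We write $\mathcal C^d$ when $\Lambda=\{1,\dots,d\}$.

**Theorem** (Cushing–Pascoe–Tully-Doyle [2, Theorem 1.2]). *There is a basis $u=(u_\lambda)_{\lambda\in\Lambda}$ of $A$ such that $\Phi(X)=(u_\lambda(X))_{\lambda\in\Lambda}$ has the following properties.*

*(a) $\Phi$ maps $\mathcal C^d$ into $\mathcal C^\Lambda$.*

*(b) For each $p\in A$ there is a unique free polynomial $\hat p\in\mathbb C\langle y_\lambda:\lambda\in\Lambda\rangle$ with $p=\hat p\circ\Phi$.*

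*(c) $\displaystyle\sup_{X\in\mathcal C^d}\|p(X)\|=\sup_{U\in\mathcal C^\Lambda}\|\hat p(U)\|$.*

*In particular, $\hat p\mapsto p$ is an isomorphism from $\mathbb C\langle y_\lambda:\lambda\in\Lambda\rangle$ onto $A$.*

### Earlier work

The freeness of $A$ is due to Wolf [12] for symmetric polynomials, and to Lane [8] and Kharchenko [5] for general linear actions. Agler and Young [1] proved a related analytic theorem for symmetric functions of two variables on the biball. Later papers treat rational invariants [3, 6] and the invariants of particular compact groups [9].

The only proof of the full theorem that I know is the one in [2], whose results are numbered here as in the arXiv version. It has four parts.

1. A recursive decomposition of representations produces "superorthogonal" generators (Theorem 6.4).
2. Distinct products of these generators are shown to be orthogonal, which gives freeness (Lemma 4.3).
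3. Part (a) is proved by an induction that carries auxiliary orthonormal bases for the complement of an ideal (Lemma 4.4).
4. Part (c) is proved by identifying the closure of $A$ with a second Fock space and applying the Frazho–Popescu dilation theorem [4, 10] (Lemma 4.5).

### What is new

The contribution is the proof in Section 2, which quotes no result beyond elementary Hilbert space facts.

- We choose the generators orthogonal to products of invariants. One averaging argument then gives orthogonality relations on *both* sides (Lemma 1). The proof in [2] uses only one side.
- The first relation gives (a) by a single application of Bessel's inequality (Lemma 2). The inequality obtained is that of [2], but the induction and the auxiliary bases disappear.
- The second relation shows that **every row contraction $U$ indexed by $\Lambda$ is the restriction of $\Phi(X)$ to an invariant subspace, for an explicit row contraction $X$** (Lemma 3). Both (c) and freeness follow.

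To my knowledge Lemma 3 is new in this generality. It extends a block matrix computation made in [2, §2] for even polynomials in two variables. For general groups, the argument of [2] gives only a compression.

The averaging in Lemma 1 is the classical Reynolds operator. The padding in Lemma 2 is borrowed from the usual proof of Kraft's inequality for prefix codes [7]; see [11] for a quantum version of that inequality.

## 2. The proof

Give $F$ the inner product in which the words, including the empty word $1$, are orthonormal. Let $F_n$ be the span of the words of length $n$, and let $A_n=A\cap F_n$. The algebra automorphism $f\mapsto f^g$ acts on $F_n$ as the $n$-th tensor power of a unitary matrix. It therefore preserves degrees and inner products, and $A=\bigoplus_{n\ge0}A_n$.

For each $n\ge1$, choose an orthonormal basis of
$$A_n\ominus\operatorname{span}\{ab: a\in A_k,\ b\in A_{n-k},\ 0<k<n\}.$$
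Let $(u_\lambda)_{\lambda\in\Lambda}$ be the union of these bases. This countable orthonormal family generates $A$, by induction on degree. Each $u_\lambda$ is orthogonal to every product of two homogeneous invariants of positive degree.

**Lemma 1.** *For all $\lambda,\mu\in\Lambda$ and every nonempty word $w$,*
$$\langle u_\lambda,u_\mu w\rangle=0\qquad\text{and}\qquad\langle u_\lambda,wu_\mu\rangle=0.$$

*Proof.* Since $u_\lambda$ and $u_\mu$ are invariant, neither inner product changes when $w$ is replaced by $w^g$. So we may replace $w$ by $|G|^{-1}\sum_g w^g\in A_{|w|}$. Both inner products then vanish by the choice of $u_\lambda$. ∎

**Lemma 2.** *If $X=(X_1,\dots,X_d)$ is a row contraction, then for every $N\ge1$,*
$$\sum_{\deg u_\lambda\le N}u_\lambda(X)u_\lambda(X)^*\le\sum_{i=1}^dX_iX_i^*.$$

*Proof.* Adjoin a letter $x_0$, keeping all words orthonormal, and evaluate it at $X_0=(I-\sum_{i=1}^dX_iX_i^*)^{1/2}$. In this proof, words may contain $x_0$. Iterating $\sum_{i=0}^dX_iX_i^*=I$ gives
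$$\sum_{|w|=n}w(X)w(X)^*=I\qquad(n\ge0).\tag{1}$$

The padded polynomials $u_\lambda w$ of degree $N$ are orthonormal. Indeed, any two of them can be written as $u_\lambda w$ and $u_\mu vw'$ with $|w|=|w'|$, and their inner product is $\delta_{w,w'}\langle u_\lambda,u_\mu v\rangle$. If $v$ is empty, the last factor is $\delta_{\lambda,\mu}$. Otherwise it is zero, trivially if $v$ contains $x_0$ and by Lemma 1 if not.

These polynomials lie in the span of the words of length $N$ that do not begin with $x_0$. Let $R$ be the row of those words evaluated at $X$. Let $C$ be the scalar matrix whose columns are the coefficient vectors of the $u_\lambda w$. Its columns are orthonormal, so $CC^*\le I$. Using (1) in the first and last equalities,
$$\sum_{\deg u_\lambda\le N}u_\lambda(X)u_\lambda(X)^*
=\sum_{\deg(u_\lambda w)=N}(u_\lambda w)(X)\,(u_\lambda w)(X)^*
=RCC^*R^*\le RR^*=\sum_{i=1}^dX_iX_i^*.\qquad∎$$

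Let $\mathcal F$ be the Hilbert space completion of $F$, and let $\mathcal F_+=\mathcal F\ominus\mathbb C1$. The idea of the next lemma is that $X_i$ writes the letter $x_i$ on the left. As soon as a whole generator $u_\lambda$ has been written, it is erased and $U_\lambda$ is applied.

**Lemma 3.** *For every row contraction $(U_\lambda)_{\lambda\in\Lambda}$ on $\mathcal H$ there is a row contraction $X=(X_1,\dots,X_d)$ on $\mathcal F\otimes\mathcal H$ such that*
$$u_\lambda(X)(1\otimes h)=1\otimes U_\lambda h\qquad(\lambda\in\Lambda,\ h\in\mathcal H).$$

*Proof.* Define $T:\mathcal F_+\otimes\mathcal H\to\mathcal F\otimes\mathcal H$ by
$$T(u_\lambda\otimes h)=1\otimes U_\lambda h,\qquad
T(f\otimes h)=f\otimes h\quad\text{if }f\in\mathcal F_+\text{ is orthogonal to every }u_\lambda.$$
Thus $T$ is the row operator of $U$ on one subspace and the identity on its orthogonal complement. The two ranges are orthogonal, so $T$ is a contraction. Put
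$$X_i(f\otimes h)=T(x_if\otimes h).$$
The map $(f_1,\dots,f_d)\mapsto\sum x_if_i$ is a unitary from $\mathcal F^d$ onto $\mathcal F_+$. Hence the row operator of $X$ is $T$ composed with a unitary, and $X$ is a row contraction.

We claim that if $n\ge1$ and $f\in F_n$ is orthogonal to $wu_\mu$ for every $\mu$ and every nonempty word $w$, then
$$f(X)(1\otimes h)=T(f\otimes h).\tag{2}$$
For $n=1$ this is the definition of $X$. For $n>1$, write $f=\sum x_if_i$ with $f_i\in F_{n-1}$. Then
$$\langle f_i,wu_\mu\rangle=\langle f,x_iwu_\mu\rangle=0$$
for every word $w$, including the empty one. By induction and the definition of $T$, we get $f_i(X)(1\otimes h)=T(f_i\otimes h)=f_i\otimes h$. Applying $X_i$ and summing over $i$ gives (2).

By Lemma 1, the claim applies to $f=u_\lambda$. ∎

**Proof of the Theorem.** Part (a) follows from Lemma 2. Since the $u_\lambda$ generate $A$, every $p\in A$ equals $q(u)$ for some free polynomial $q$, so that $p=q\circ\Phi$. We prove (c) for every such $q$, and then deduce uniqueness.

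*Norms.* Part (a) gives $\sup_{\mathcal C^d}\|p\|\le\sup_{\mathcal C^\Lambda}\|q\|$. Conversely, let $U\in\mathcal C^\Lambda$ and take $X$ from Lemma 3. Then $p(X)(1\otimes h)=1\otimes q(U)h$. After identifying $\mathcal F\otimes\mathcal H$ unitarily with $\mathcal H$, we have $rX\in\mathcal C^d$ for $0<r<1$. Therefore
$$\|q(U)\|\le\|p(X)\|=\lim_{r\uparrow1}\|p(rX)\|\le\sup_{\mathcal C^d}\|p\|.$$

*Uniqueness.* Suppose that $q\circ\Phi=0$, where $q=\sum_\alpha c_\alpha\alpha$ and $\alpha$ runs over words in the $y_\lambda$. By the norm equality, $q$ vanishes on $\mathcal C^\Lambda$. We may assume $\Lambda\ne\emptyset$, and identify $\mathcal H$ with the Hilbert space having these words as an orthonormal basis. The left multiplications $S_\lambda$ by $y_\lambda$ are isometries with orthogonal ranges, so $S/2\in\mathcal C^\Lambda$. Thus
$$0=q(S/2)1=\sum_\alpha2^{-|\alpha|}c_\alpha\alpha,$$
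and $q=0$. This proves (b), and shows that the homomorphism $q\mapsto q(u)$ is an isomorphism onto $A$. In particular, no $u_\lambda$ is a polynomial in the others, so $u$ is a basis. ∎

## 3. Remarks

These remarks are not needed for the proof.

**The even case.** For $G=\{\pm I\}$ and $d=2$, take the generators $u_{ij}=x_ix_j$. The operators of Lemma 3 satisfy $X_i(1\otimes h)=x_i\otimes h$ and $X_i(x_j\otimes h)=1\otimes U_{ij}h$. On $\operatorname{span}\{1,x_1,x_2\}\otimes\mathcal H$ they are
$$X_1=\begin{pmatrix}0&U_{11}&U_{12}\\ I&0&0\\0&0&0\end{pmatrix},\qquad
X_2=\begin{pmatrix}0&U_{21}&U_{22}\\0&0&0\\ I&0&0\end{pmatrix}.$$
These are the matrices of [2, §2].

**Why both sides matter.** The proof in [2] passes through the larger class of superorthogonal algebras, whose generators need only satisfy the first relation of Lemma 1. Lemma 3 is false in that class. For example, $u_1=x_1$ and $u_2=x_2x_1$ satisfy the first relation. But $u_1(X)\xi=0$ forces $u_2(X)\xi=0$, so no pair with $U_1=0$ and $U_2\ne0$ occurs as a restriction. The second relation, which comes at no extra cost for rings of invariants, is what makes the direct construction possible.

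**Infinite groups.** Finiteness of $G$ was used only for the average in Lemma 1. For an arbitrary group $G$, the closure of $\pi(G)$ in $\mathcal U_d$ is compact and, by continuity, has the same invariants. Averaging against its Haar measure proves Lemma 1. The Theorem therefore holds for every finite-dimensional unitary representation of any group, with $\Lambda$ allowed to be empty.

**Matrix coefficients.** The identity $p(X)(1\otimes h)=1\otimes\hat p(U)h$ can be applied entry by entry. The proof of (c) is then unchanged for matrices of invariant polynomials, so the isomorphism is completely isometric.

## References

1. J. Agler and N. J. Young, *Symmetric functions of two noncommuting variables*, J. Funct. Anal. 266 (2014), 5709–5732.
2. D. Cushing, J. E. Pascoe and R. Tully-Doyle, *Free functions with symmetry*, Math. Z. 289 (2018), 837–857; arXiv:1409.1951.
3. H. Derksen and J. Volčič, *Invariants of finite groups acting on (free) skew fields*, arXiv:2512.03223.
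4. A. E. Frazho, *Complements to models for noncommuting operators*, J. Funct. Anal. 59 (1984), 445–461.
5. V. K. Kharchenko, *Algebras of invariants of free algebras*, Algebra i Logika 17 (1978), 478–487.
6. I. Klep, J. E. Pascoe, G. Podlogar and J. Volčič, *Noncommutative rational functions invariant under the action of a finite solvable group*, arXiv:1909.08043.
7. L. G. Kraft, *A device for quantizing, grouping, and coding amplitude-modulated pulses*, M.S. thesis, MIT, 1949.
8. D. R. Lane, *Free algebras of rank two and their automorphisms*, Ph.D. thesis, University of London, 1976.
9. J. Lu, *On some Lie group invariant noncommutative functions*, arXiv:2610.37185.
10. G. Popescu, *Isometric dilations for infinite sequences of noncommuting operators*, Trans. Amer. Math. Soc. 316 (1989), 523–536.
11. B. Schumacher and M. D. Westmoreland, *Indeterminate-length quantum coding*, arXiv:quant-ph/0011014.
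12. M. C. Wolf, *Symmetric functions of non-commutative elements*, Duke Math. J. 2 (1936), 626–637.
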